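\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The submaximality threshold for 28 or more points]{The submaximality threshold of $\P^2$ blown up at 28 or more points}
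\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the blow up of $\P^2$ at $r$ very general points and let $L(\mu)=\mu H-\sum E_i$. Assuming a strengthened SHGH Conjecture, Farnik, Hanumanthu, Huizenga, Schmitz and Szemberg computed the threshold below which $L(\mu)$ has no weakly submaximal curve. We prove unconditionally that this threshold exists and equals $\sqrt{r+1}$ for every $r\ge 28$. For these $r$ and $\sqrt r\le\mu\le\sqrt{r+1}$, the Seshadri constant of $L(\mu)$ is therefore $\sqrt{\mu^2-r}$ at every point of $X$. We obtain irrational global Seshadri constants for every $r\ge 27$.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a nef $\RR$-divisor on a smooth complex projective surface $X$. Following Demailly \cite{Dem}, the positivity of $L$ at a point $x$ is measured by the \emph{Seshadri constant}
$$\varepsilon(L,x):=\inf_{x\in C}\frac{L\cdot C}{\mult_xC},$$
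where $C$ runs over the integral curves through $x$. It is at most $\sqrt{L^2}$, and for an ample line bundle it is rational whenever it is smaller than this bound. The \emph{global Seshadri constant} is
$$\varepsilon(L):=\inf_{x\in X}\varepsilon(L,x).$$
Whether it is rational for all ample line bundles was asked in \cite[Question 1.6]{SS}.

Farnik, Hanumanthu, Huizenga, Schmitz and Szemberg \cite{FHHSS} examined this question for the divisors $L(\mu)=\mu H-\sum E_i$ on the blow up of $\P^2$ at $r$ very general points. They introduced the \emph{submaximality threshold} $\mu_0$, below which all the quotients $L(\mu)\cdot C/\mult_xC$ exceed $\sqrt{L(\mu)^2}$. Their main result \cite[Theorem 4.1]{FHHSS} computes $\mu_0$ for $r\ge10$, and gives $\mu_0=\sqrt{r+1}$ for $r=12$ and $r\geq 14$. It depends on a strengthening of the SHGH Conjecture \cite[Conjecture 3.6]{FHHSS}. Under the same conjecture, Jacob \cite{Jac} found for $r\ge36$ an open set of ample classes with maximal Seshadri constant at every point.

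At very general points more is known. Irrational Seshadri constants at such points were predicted in \cite{DKMS,HH} and constructed by Laface and Ugaglia \cite{LU}; see also \cite{MMSZ,Rol}. Nagata's conjecture, which describes the endpoint $\mu=\sqrt r$, was proved by OpenAI \cite{OAI}; see \cite{Tev,Bru,Ito} for expositions and extensions. These results do not determine $\mu_0$. Their proofs move all the points freely, whereas a special point $x$ may depend on the blown up points in an unknown way.

In Theorem \ref{thm-main} we prove, with no conjectural hypothesis, that $\mu_0=\sqrt{r+1}$ for all $r\geq 28$. Corollary \ref{cor-global} then gives $\varepsilon(L(\mu))$ for all $\mu\geq\sqrt r$, and Example \ref{ex} exhibits a line bundle whose Seshadri constant is $\sqrt2$ at every point. For $r=27$ the theorem covers the range $\mu>26/5$. We do not determine the threshold for $10\le r\le 27$.

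The proof goes as follows. We fix $x$ and all but two of the blown up points. The unknown dependence then confines the two remaining points to a surface. We intersect this surface with $B\times B$, where $B$ is a plane quintic, and let $B$ acquire a cusp. The resulting zero-cycle has a known class in the Chow group, and this class forces one of its points to stay away from the cusp in both coordinates. The problem then splits into one on a curve of genus $5$ and one on an elliptic curve.

For these two problems we use the central idea of \cite{OAI}. One passes to the normal bundle of a curve and lets the curve acquire a node, which produces a Newton triangle with an adjustable real slope. Our non-archimedean form of this idea is close to that of Bruce \cite{Bru}. We prove the statements that we need.

\section{The submaximality threshold}\label{sec-threshold}

Let $X$ be the blow up of $\P^2$ at very general points $p_1,\dots,p_r$. Write $H$ for the class of a line, $E_i$ for the exceptional curves, $E=\sum E_i$, and $L(\mu)=\mu H-E$ for real $\mu\ge\sqrt r$.

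\begin{definition}[\cite{FHHSS}]
An integral curve $C\subset X$ is \emph{weakly submaximal} for $L(\mu)$ if $L(\mu)\cdot C\le\sqrt{\mu^2-r}\,\mult_xC$ for some $x\in C$. The \emph{submaximality threshold}, if it exists, is the number $\mu_0$ such that $L(\mu)$ has a weakly submaximal curve exactly when $\mu\geq\mu_0$.
\end{definition}

The curves $E_i$ are weakly submaximal exactly when $\mu\geq\sqrt{r+1}$.

\begin{theorem}\label{thm-main}
If $\sqrt r\le\mu<\sqrt{r+1}$ and $\mu>26/5$, then $L(\mu)$ has no weakly submaximal curve. In particular, for every $r\ge28$ the submaximality threshold exists and
$$\mu_0=\sqrt{r+1}.$$
\end{theorem}

We deduce the theorem from the following inequality, whose proof occupies the rest of the paper.

\begin{proposition}\label{prop-main}
Let $d,t\ge1$ and $m_i\geq0$ be integers, and suppose that some member of $|dH-\sum m_iE_i|$ has a point of multiplicity at least $t$. Let $0<w<1$ satisfy $r+w^2>(26/5)^2$. Then
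$$d\sqrt{r+n}-\sum_{i=1}^r m_i\ \geq\ \frac{tn}{w}$$
for all rational numbers $n>w^2$ sufficiently close to $w^2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $C$ be an integral curve other than the $E_i$, of class $dH-\sum m_iE_i$, with a point of multiplicity $t\geq 1$. Put
$$g(w)=d\sqrt{r+w^2}-\sum m_i-tw.$$
We must show that $g(\sqrt{\mu^2-r})>0$. For $w$ in the open interval allowed by Proposition \ref{prop-main}, and $n$ as there, we have
$$g(\sqrt n)\geq \frac{t\sqrt n}{w}\,(\sqrt n-w).$$
Letting $n\to w^2$ shows that $g\geq0$ on this interval, and that $g'(w)\geq t$ if $g(w)=0$. The derivative of a nonnegative function vanishes at its zeros, so $g>0$ on the interval.

If $\mu=\sqrt r$, then the interval is $(0,1)$. Since $g'(0)=-t<0$, we also get $g(0)>0$. The last assertion follows from $\sqrt{28}>26/5$.
\end{proof}

\begin{corollary}\label{cor-global}
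For $r$ and $\mu$ as in Theorem \ref{thm-main}, we have $\varepsilon(L(\mu),x)=\sqrt{\mu^2-r}$ at every $x\in X$. If $r\geq28$, then
$$\varepsilon(L(\mu))=\min\bigl\{\sqrt{\mu^2-r},\,1\bigr\}\qquad\text{for all }\mu\geq\sqrt r.$$
For every $r\geq27$ there are ample line bundles on $X$ with irrational global Seshadri constant.
\end{corollary}

\begin{proof}
The first claim is immediate, and it extends to $\mu=\sqrt{r+1}$ by continuity. For larger $\mu$ we have $\varepsilon(L(\mu))\ge1$ because $H$ is nef, and $E_1$ gives equality. For the last claim, choose a rational $\mu$ in the range of the theorem such that $\mu^2-r$ is not a square. Then $L(\mu)$ is ample by the Nakai--Moishezon criterion.
\end{proof}

We work over $\CC$ and its algebraically closed extensions. Chow groups have rational coefficients, and \emph{generic} refers to the geometric generic point. We use two standard facts throughout. First, the existence of a nonzero section with prescribed multiplicities is a closed condition in families. Second, specialization of cycles respects rational equivalence, proper push-forward and, in smooth families, intersection products \cite[\S20.3]{Ful}.

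\section{Cuspidal quintics}\label{sec-quintic}

Fix affine coordinates $\xi,\eta$ on $\P^2$. Let $\cA$ be the affine space of quintics
$$f=\eta^2-\xi^3+\sum_{\substack{i+j\le5\\ 2i+3j\geq7}}c_{ij}\xi^i\eta^j .$$
They have an ordinary cusp at the origin, and every quintic with an ordinary cusp has this form in suitable coordinates. Blowing up the origin resolves all these cusps simultaneously. Let $\cA^\circ\subset\cA$ be the open set of curves with no other singularity. For $f\in\cA^\circ$, let $D$ be the normalization, of genus $5$, and let $v\in D$ be the point over the cusp. On any curve mapping to $\P^2$ we write $H$ for the divisor cut by the line at infinity.

\subsection{The Jacobian} The following argument is classical; compare \cite{CG}.

\begin{lemma}\label{lem-simple}
For generic $f\in\cA$ the Jacobian $J(D)$ is simple. Moreover, some member of $\cA$ is irreducible and has exactly one singular point besides the cusp, which is a node.
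\end{lemma}

\begin{proof}
All monomials of degrees $4$ and $5$ occur in the sum, and they embed the complement of the origin in $\P^2$. So passing through a point of this complement is one affine-linear condition on $f$, and being singular there is three independent conditions. Hence the total space of the family is rational and $\cA\setminus\cA^\circ$ is irreducible.

By the global invariant cycle theorem, the monodromy on $H^1(D,\QQ)$ fixes no nonzero vector. Since $\cA$ is simply connected, $\cA\setminus\cA^\circ$ must be a hypersurface. By biduality, its general member has a single node besides the cusp, and such a curve is irreducible by B\'ezout's theorem. The monodromy group is therefore generated by mutually conjugate Picard--Lefschetz transvections. Their vanishing cycles span $H^1(D,\QQ)$, because a vector orthogonal to all of them is fixed.

A nonzero abelian subvariety of the generic Jacobian gives a nonzero subspace preserved by a subgroup of finite index. This subspace is preserved by a power of each transvection, hence by the transvection itself. It is not fixed pointwise, so it contains one vanishing cycle, and then all of them.
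\end{proof}

\subsection{A nontrivial zero-cycle} The next lemma is an elementary case of the nonvanishing of exterior products studied in \cite{RS,Ker}. We prove it by the method of \cite{BS}.

\begin{lemma}\label{lem-product}
Let $A,A'$ be smooth projective complex curves such that $A$ has genus $g\ge1$ and $\Hom(J(A),J(A'))=0$. Let $p_0\in A$, and let $\delta\in J(A')$ have infinite order. Then $(p-p_0)\times\delta\neq0$ in $\CH_0(A\times A')$ for very general $p\in A$.
\end{lemma}

\begin{proof}
Otherwise the cycle vanishes for generic $p$. By localization,
$$(\Delta-A\times p_0)\times\delta=\sum_i b_i\times Z_i\quad\text{in }\CH^2(A\times A\times A')$$
for some points $b_i\in A$ and $\QQ$-divisors $Z_i$ on $A\times A'$. Intersect with $\Delta\times A'$ and with $A\times p_0\times A'$, and push forward to $A'$. Viewing the $Z_i$ as correspondences, we obtain
$$(1-2g)\delta=\sum Z_i(b_i),\qquad \delta=\sum Z_i(p_0).$$
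The right-hand sides agree since $\Hom(J(A),J(A'))=0$. Thus $2g\delta=0$, a contradiction.
\end{proof}

We apply this on a curve of compact type, in the manner of \cite{Yin}.

\begin{proposition}\label{prop-cycle}
Let $f\in\cA^\circ$ and $z_3,\dots,z_6\in D$ be very general, and put $U=D\setminus\{v,z_3,\dots,z_6\}$. Every zero-cycle representing $H\times H\in\CH_0(D\times D)$ has a point in $U\times U$.
\end{proposition}

\begin{proof}
Suppose not. Specializing the $z_i$ to $v$, we can represent $H\times H$ on $(v\times D)\cup(D\times v)$. The operator $(P,Q)\mapsto(P-v)\times(Q-v)$ respects rational equivalence and kills such cycles. Hence
\begin{equation}\label{eq-square}
(H-5v)\times(H-5v)=0.
\end{equation}
By specialization, this holds for every $f\in\cA^\circ$ over every algebraically closed extension of $\CC$. We construct a curve for which it fails. In this proof $\xi$ and $\eta$ have weights $3$ and $4$.

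Consider the irreducible family of quartics
$$g=\eta^3-\xi^4+(\text{terms of weight}<12)$$
with an ordinary cusp at the origin. Each has a single point $q$ at infinity, which is smooth. Resolving only the cusp gives a flat family of integral curves $A'$ of arithmetic genus $2$, with smooth marked points $v$ and $q$. The member $\eta^3-\xi^4+\xi^2$ shows that the general $A'$ is smooth. Another member is parametrized by
$$\xi=s^3-\tfrac73s^2,\qquad \eta=s^4-5s^2,$$
where $s=1$ and $s=2$ give the same point. Here $\OO(v-q)$ has infinite order, since no positive power of $s$ takes equal values at $1$ and $2$. By semicontinuity, we may fix $g$ so that $A'$ is smooth and $v-q$ has infinite order.

Next let $A$ be a hyperelliptic curve of genus $3$ with simple Jacobian (see for instance \cite{Zar}). Let $p_0$ be a Weierstrass point and $p$ a very general point of $A$. The series $|2p_0+3p|$ is a base point free net with vanishing orders $0,3,4$ at $p$. As $5$ is prime, it maps $A$ birationally onto a quintic. The branch at $p$ has $\delta$-invariant $3$, so it is the only singularity. In suitable coordinates the quintic is thus $\eta^3-\xi^4+h$, where all terms of $h$ have weight greater than $12$.

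Over $\CC[[\pi]]$ consider the quintic
$$\pi^{12}g(\xi/\pi^3,\eta/\pi^4)+h(\xi,\eta).$$
Its generic fiber has an ordinary cusp at the origin. Blow up $(\xi,\eta,\pi)$ with weights $(3,4,1)$ and normalize. The special fiber becomes the nodal curve $A\cup A'$, with $p$ glued to $q$. So the normalized generic fiber has genus $5$, and it satisfies \eqref{eq-square}.

Specialize \eqref{eq-square}, then contract $A'$ in the first factor and $A$ in the second. The class $H-5v$ becomes $2(p_0-p)$ on $A$ and $5(q-v)$ on $A'$. Thus $(p-p_0)\times(v-q)=0$, contrary to Lemma \ref{lem-product}.
\end{proof}

\section{Bounding multiplicities on ruled surfaces}\label{sec-ruled}

Let $T$ be a smooth projective curve over an algebraically closed field $\Bbbk$. For $\RR$-divisors $M=\sum M_zz$ and $N=\sum N_zz$ on $T$, put
$$R(M,N)=\Bigl\{F=\sum_{j\geq0}F_jy^j\in\Bbbk(T)[y]\ :\ \dv F_j+M-jN\geq0\text{ if }F_j\ne0\Bigr\}.$$
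We view $F$ as a rational function on $T\times\Aff^1$. For $z\in T$ and $\alpha\in\RR$, the formula $\nu_{z,\alpha}(F)=\min_j(\ord_zF_j+\alpha j)$ defines a valuation. We have $F\in R(M,N)$ if and only if $\nu_{z,-N_z}(F)\geq-M_z$ for all $z$.

\begin{definition}
Let $M_z$ and $N_z$ be integers, and let $\zeta$ be a local parameter at $z$. An element $F\in R(M,N)$ has a \emph{$t$-fold point over $z$} if the function $\zeta^{M_z}F(\zeta^{-N_z}y)$, which is regular along $z\times\Aff^1$, has multiplicity at least $t$ at some point $(z,y_0)$ with $y_0\neq0$.
\end{definition}

\subsection{Restriction to a section} We first bound the poles of the leading coefficient of $F$ along a section $y=\sigma$.

\begin{lemma}\label{lem-section}
Let $n=\deg N>0$ and $\sigma\in\Bbbk(T)^*$. Suppose that $\dv\sigma+N=N^+-cP$, where $c\geq0$, $N^+\geq0$ and $N^+_P=0$. Put $\lambda=1+c/n$ and
$$M'=M+(\lambda-1)(\deg M)P,\qquad N'=N+(\lambda^2-1)nP.$$
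Let $v\ne P$ be a point, and let $S,s\in\RR$ with $s\le N^+_v$. If
$$F=(y-\sigma)^b\,\Theta\in R(M,N)\cap R(M-Sv,N-sv)$$
with $\Theta\in\Bbbk(T)[y]$ and $\Theta(\sigma)\neq0$, then
$$\Theta(\sigma)y^b\in R(M',N')\cap R(M'-Sv,N'-sv).$$
\end{lemma}

\begin{proof}
The value $\nu_{z,-N_z}(y-\sigma)$ is $-N_z$ for $z\neq P$, and $-N_P-c$ for $z=P$. Therefore $\Theta\in R(M-bN-bcP,N)$. In particular $e=\deg_y\Theta$ satisfies $en\le\deg M-bn-bc$. For each nonzero coefficient $\Theta_j$ we get
$$\dv(\Theta_j\sigma^j)+M-bN\geq bcP+j(N^+-cP)\geq-(e-b)cP,$$
and $(e-b)c\le(\lambda-1)\deg M-b(\lambda^2-1)n$. So $\Theta(\sigma)y^b\in R(M',N')$.

At $v$ put $\alpha=s-N_v$. Since $\alpha\le\ord_v\sigma$, we have
$$\ord_v\Theta(\sigma)\geq\nu_{v,\alpha}(\Theta)=\nu_{v,\alpha}(F)-b\alpha\geq S-M_v-b\alpha,$$
which is the remaining condition.
\end{proof}

\subsection{Curves with a loop} Let $K$ be the field of Hahn series with complex coefficients and real exponents. It is complete and algebraically closed, with residue field $\CC$ and value group $\RR$.

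We say that a curve $T$ over $K$ \emph{has a loop} if it has a model whose special fiber is irreducible with one node and no other singularity. The Berkovich space $T^{\rm an}$ then retracts onto a circle, whose complement is a disjoint union of open discs \cite{BPR}. Every point of the circle is of type $2$ and is the retraction of a $K$-point. All of them but at most one have a rational residue curve.

Fix a point $o$ of the circle with rational residue curve. Identify the circle with $\RR/\ZZ$ proportionally to arc length, so that $o=0$, and let
$$u\colon T^{\rm an}\to\RR/\ZZ$$
be the retraction. The points of the residue curve $\P^1$ are the tangent directions at $o$. Choose a coordinate $\chi$ on $\P^1$ such that $0$ and $\infty$ are the positive and negative directions along the circle.

For $P\in T(K)$ define an $\RR$-divisor $\overline P$ of degree $1$ on $\P^1$ as follows. If $u(P)=0$, then $\overline P\in\CC^*$ is the direction of $P$. Otherwise take $u(P)\in(0,1)$ and put
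$$\overline P=(1-u(P))[0]+u(P)[\infty].$$
Extend this linearly to $\RR$-divisors. For $0\ne F\in K(T)[y]$, multiply $F$ by a constant so that $\max_j|F_j|_o=1$, and let $0\neq\overline F\in\CC(\chi)[y]$ be its reduction.

\begin{lemma}\label{lem-loop}
Let $0\neq F\in R(M,N)$. Let $z\in T(K)$ satisfy $u(z)=0$, and let $\mathbb D$ be the open disc attached to $o$ that contains $z$.
\begin{enumerate}
\item For $g\in K(T)^*$ we have $\dv\overline g=\overline{\dv g}$. Hence $\overline F\in R(\overline M,\overline N)$, and $u$ induces a surjective homomorphism $J(T)(K)\to\RR/\ZZ$.
\item If $M$ and $N$ vanish on $\mathbb D$ and $y_0\in\CC$, then $\mult_{(\overline z,y_0)}\overline F\geq\mult_{(z,y_0)}F$.
\item If $M$ and $N$ are integral on $\mathbb D$ and $F$ has a $t$-fold point over $z$, then for some $\kappa\in K^*$ the reduction of $F(\kappa y)$ has a $t$-fold point over $\overline z$.
\end{enumerate}
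\end{lemma}

\begin{proof}
(1) We use the slope formula \cite{BPR}. The function $-\log|g|$ is piecewise affine. Its outgoing slopes at a point of type $2$ are the orders of the reduction of $g$, and so they sum to zero. Its slope into an open disc is the degree of $\dv g$ on that disc.

This gives the claim on $\CC^*$. Along the circle, the slope starts at $\ord_0\overline g$ and drops by $\ord_Pg$ at each $u(P)\ne0$. Its average is zero, so
$$\ord_0\overline g=\sum_{u(P)\neq0}(1-u(P))\ord_Pg.$$
The coefficients at $\infty$ then agree by degree. The displayed equation also shows that $\sum_P u(P)\ord_Pg\in\ZZ$.

(2) Choose $\zeta\in K(T)$ which identifies $\mathbb D$ with the open unit disc, vanishes at $z$, and reduces to a local parameter at $\overline z$. The normalized $F$ is a power series in $\zeta$ and $y-y_0$ with integral coefficients, and the expansion of $\overline F$ is its reduction.

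(3) Replace $y$ by $\kappa y\prod_{P\in\mathbb D}(\zeta-\zeta(P))^{-N_P}$ and multiply by $\prod_{P\in\mathbb D}(\zeta-\zeta(P))^{M_P}$. The result is regular over $\mathbb D$, and for suitable $\kappa$ it has multiplicity at least $t$ at $(z,1)$. The two products reduce to the powers of $\overline\zeta$ with exponents $-\overline N_{\overline z}$ and $\overline M_{\overline z}$. Now argue as in (2).
\end{proof}

\subsection{Many points over an elliptic curve} The constant $26/5$ comes from the next result.

\begin{proposition}\label{prop-tail}
Let $Y\colon\eta^2=\xi^3+a_4\xi+a_6$ be a very general elliptic curve, with point at infinity $v$. Let $q_1,\dots,q_k\in Y\times\Aff^1$ be very general. Let $S,s\in\RR$ satisfy $s\le24$ and $k+s\geq(26/5)^2$. If a nonzero element of
$$V=R(5dv,25v)\cap R\bigl((5d-S)v,(25-s)v\bigr)$$
has multiplicity at least $m_i$ at each $q_i$, then
$$S+\sum m_i\le d\sqrt{k+s}.$$
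\end{proposition}

\begin{proof}
The space $V$ has a basis of monomials in $\xi,\eta,y$ which does not depend on $Y$, and only countably many such bases occur. So such an element exists for every $Y$ and all $q_i\in(Y\setminus v)\times\Aff^1$, over any extension of $\CC$. Take for $Y$ a Tate curve over $K$, and let $o$ be the retraction of $v$. Put
$$n'=(26/5)^2,\qquad\lambda=\sqrt{(k+s)/n'}\geq1.$$
Choose $P\in Y(K)$ with $u(P)\in(0,1)$ such that
$$\ell:=\tfrac{51}{25}u(P)+(\lambda-1)n'\in\ZZ.$$
Choose $z_i\in Y(K)$ with $u(z_i)=0$ such that $\overline v,\overline z_1,\dots,\overline z_k\in\CC^*$ are distinct, and put $y_i=\overline z_i^{\,\ell}$.

Let $\sigma\in K(Y)$ have polar divisor $P+v$. The space $V$ has a basis of elements $(y-\sigma)^b\Theta$ whose leading terms $\Theta(\sigma)y^b$ are linearly independent. Over $K((\tau))$ take $q_i=(z_i,\sigma(z_i)+\tau y_i)$, and let $F$ be the corresponding element. As $\tau\to0$, a scalar multiple of $F(\sigma+\tau y)$ tends to a nonzero combination $F'$ of these leading terms. It has multiplicity at least $m_i$ at $(z_i,y_i)$. Lemma \ref{lem-section} applies with $c=1$ and $N_v^+=24$. It gives $F'\in R(M',N')\cap R(M'-Sv,N'-sv)$, where
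$$M'=5dv+\tfrac d5P,\qquad N'=25v+\tfrac{51}{25}P.$$
These divisors have degrees $26d/5$ and $n'$.

Now reduce. By Lemma \ref{lem-loop}, $\overline{F'}$ lies in the corresponding two spaces on $\P^1$. It has multiplicity at least $m_i$ at the points $(\overline z_i,y_i)$, which lie on the section $y=\chi^\ell$. By the choice of $\ell$,
$$\dv\chi^\ell+\overline{N'}=25\overline v+(\lambda n'-25)[0]-(\lambda-1)n'[\infty].$$
So Lemma \ref{lem-section} applies again. Write $\overline{F'}=(y-\chi^\ell)^b\Theta$ with $\Theta(\chi^\ell)\neq0$. The divisor of $\Theta(\chi^\ell)$ becomes effective after adding an $\RR$-divisor supported on $\{0,\overline v,\infty\}$ of degree
$$\tfrac{26}5\lambda d-S-b(\lambda^2n'-s)=d\sqrt{k+s}-S-bk.$$
The function $\Theta(\chi^\ell)$ has order at least $m_i-b$ at $\overline z_i$. Therefore $\sum(m_i-b)\le d\sqrt{k+s}-S-bk$.
\end{proof}

\subsection{One point over a cuspidal quintic} We begin with the estimate on $\P^1$.

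\begin{lemma}\label{lem-triangle}
Fix an integer $t\geq1$ and $0<w<1$. Let $(n,\alpha)$ be sufficiently close to $(w^2,w)$, in terms of $t$ and $w$ only. Let $M,N$ be $\RR$-divisors on $\P^1$ which are integral on $\CC^*$, with $\deg N=n$ and $N_0\equiv\alpha\pmod\ZZ$. If a nonzero $F\in R(M,N)$ has a $t$-fold point over a point of $\CC^*$, then
$$\deg M\geq t\min\{\alpha,\,n/w\}.$$
\end{lemma}

\begin{proof}
Put $\beta=\alpha-n$. We may assume that $0<\beta<\alpha$. After multiplying $F$ and $y$ by rational functions and rescaling $\chi$, the divisor $M$ is supported on $\{0,\infty\}$, we have $N=\alpha[0]-\beta[\infty]$, and $F\in\CC[\chi^{\pm1},y]$ has multiplicity at least $t$ at $(1,1)$. Put
$$\omega(F)=\max(i-\beta j)-\min(i-\alpha j),$$
where $\chi^iy^j$ runs over the monomials of $F$. Then $\omega(F)\le\deg M$. The function $\omega$ is additive on products, and $\omega(y-1)=\alpha$.

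Write $F=(y-1)^b\Theta$ with $\Theta(\chi,1)\neq0$, and put $e=\deg_y\Theta$ and $t'=t-b$. A monomial of degree $e$ in $y$ shows that $\omega(\Theta)\geq ne\geq 0$. This settles the case $b\geq t$. If $b<t$, it suffices to prove $\omega(\Theta)\geq t'n/w$, which is now clear when $e\geq t'/w$.

Suppose that $e<t'/w$. Since $\Theta(\chi,1)$ vanishes to order at least $t'$ at $1$, two exponents of $\chi$ in $\Theta$ differ by at least $t'$. Hence $\omega(\Theta)\geq t'-\beta e$. At $(n,\alpha)=(w^2,w)$ we have
$$t'-\beta e=t'-(1-w)we>wt'=t'n/w.$$
There are only finitely many such pairs $(t',e)$, so this inequality persists for all of them in a neighborhood of $(w^2,w)$.
\end{proof}

To apply the lemma we must control $N_0$ modulo $\ZZ$, although two points of $N$ will be beyond our control. The simplicity of the Jacobian makes this possible.

\begin{proposition}\label{prop-body}
Fix an integer $t\geq1$ and $0<w<1$, and let $n>w^2$ be sufficiently close to $w^2$. Fix integers $d,m_1,\dots,m_6$ and $\gamma\in\RR$. For $f\in\cA^\circ$ and $z_1,\dots,z_6\in D$ put
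\begin{equation}\label{eq-MN}
M=dH-\sum_{i=1}^6m_iz_i-\gamma v,\qquad N=5H-\sum_{i=1}^6z_i-(19-n)v.
\end{equation}
Suppose that for very general $(f,z_3,\dots,z_6)$ there are $z_1,z_2\in D$ and a nonzero element of $R(M,N)$ with a $t$-fold point over $z_6$. Then $\deg M\geq tn/w$.
\end{proposition}

\begin{proof}
The line bundles $\OO(\lfloor M-jN\rfloor)$ vary algebraically with $f$ and the $z_i$. By rescaling $y$, the $t$-fold point may be placed at any nonzero point of the fiber. So the existence of such an element is a closed condition on the tuples $(f,z_1,\dots,z_6)$ with $z_6\neq v$. As $z_1,z_2$ vary in a complete curve, the hypothesis holds for all $(f,z_3,\dots,z_6)$ with $z_6\ne v$, and also over $K$.

Perturb the coefficients $c_{ij}$ of the nodal curve in Lemma \ref{lem-simple} by elements of $K$ of positive valuation which are algebraically independent over $\CC$. The resulting curve $D$ has a loop, and $J(D)$ is simple. The point $v$ retracts to the point of the circle whose residue curve has genus $4$. Choose any other point of the circle as $o$, and fix $z_6$ with $u(z_6)=0$.

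The tuples $(z_1,\dots,z_5)$ satisfying our condition form a closed subset of $D^5$ of dimension at least $3$. The fibers of $D^5\to\Pic^5(D)$ have dimension at most $2$ by Clifford's theorem. So there is a morphism from a smooth connected projective curve $T$ to this subset whose composite with the map to $\Pic^5(D)$ is nonconstant. Consider the continuous function
$$\theta=\sum_{i=1}^5u\circ z_i\colon T^{\rm an}\to\RR/\ZZ.$$
Since $J(D)$ is simple, it is generated by differences of points in the image of $T$. By Lemma \ref{lem-loop}(1), $\theta$ is not constant.

The function $u$ is harmonic: it is locally constant off a finite graph, it is piecewise affine on that graph, and its outgoing slopes sum to zero at each point. A finite morphism of curves induces a harmonic morphism of suitable skeleta \cite{ABBR}, so $\theta$ is harmonic too. If $\theta$ omitted a value, it would lift to a real harmonic function on $T^{\rm an}$, which is constant by the maximum principle. Hence $\theta$ is surjective, and $\theta(T(K))$ is dense in $\RR/\ZZ$.

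Modulo $\ZZ$, the coefficient $\overline N_0$ differs from $\theta$ by a constant. We may therefore choose a point of $T(K)$ at which $\overline N_0$ is congruent to a number $\alpha$ slightly larger than $n/w$. We have $\deg N=n$, and $\overline M,\overline N$ are integral on $\CC^*$ because $u(v)\neq0$. Lemmas \ref{lem-loop}(3) and \ref{lem-triangle} give $\deg M\geq tn/w$.
\end{proof}

\section{The main inequality}\label{sec-proof}

We now prove Proposition \ref{prop-main}. Fix $d$, $m_i$ and $t$ as in its statement.

\subsection{Two moving points} Let $W$ be the blow up of $\P^2\times\P^2$ along the diagonal, with exceptional divisor $\cE$ and hyperplane classes $H_1,H_2$. Its points are pairs $(p,q)$ with $q$ on the blow up of $\P^2$ at $p$. A plane curve has \emph{multiplicities $(m,m')$ at $(p,q)$} if its total transform minus $m$ times the exceptional curve is effective and has multiplicity at least $m'$ at $q$. This is a closed condition. For a smooth quintic $B$, the strict transform of $B\times B$ in $W$ is isomorphic to $B\times B$ and has class $5H_1(5H_2-\cE)$.

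A \emph{configuration} is a tuple $(p_3,\dots,p_r,x)$, where the $p_i$ are arbitrary points of $\P^2$ and $x$ is a tangent direction at $p_6$. Call $(p_1,p_2)\in W$ \emph{admissible} for it if some curve of degree $d$ has multiplicities $(m_1,m_2)$ at $(p_1,p_2)$, multiplicities $(m_6,t)$ at $(p_6,x)$, and multiplicity at least $m_i$ at each of the other $p_i$.

\begin{lemma}\label{lem-moving}
After renumbering the $m_i$, the following holds over every algebraically closed extension of $\CC$. For every configuration and every smooth quintic $B$, the class $H\times H\in\CH_0(B\times B)$ is represented by a cycle of admissible pairs.
\end{lemma}

\begin{proof}
In the family of all blow ups at $r$ distinct points, consider the closed set of $(p_1,\dots,p_r,x)$ such that some member of $|dH-\sum m_iE_i|$ has multiplicity at least $t$ at $x$. Since the points defining $X$ are very general, some irreducible component $Z$ of this set dominates $(\P^2)^r$. It is invariant under $\mathrm{PGL}_3$. We work at its generic point, and distinguish two cases.

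Suppose first that $x$ lies on no exceptional curve. View $Z$ as a subvariety of $(\P^2)^r\times\P^2$. Its normal space $Q$ has dimension at most $2$. By invariance, each projection $(p_i,x)\colon Z\to\P^2\times\P^2$ is dominant. Hence $\bigoplus_{j\neq i}T_{p_j}\P^2\to Q$ is surjective for every $i$.

Otherwise we may assume that $x\in E_6$. Then $(p_6,x)$ is a point of the flag variety, and $Z$ has codimension at most $1$ in the product of the flag variety with $(\P^2)^{r-1}$. It dominates the flag variety, so $\bigoplus_{j\neq6}T_{p_j}\P^2$ surjects onto the normal space $Q$.

In both cases we can renumber so that $Q$ is spanned by the images of nonzero vectors $e_1\in T_{p_1}\P^2$ and $e_2\in T_{p_2}\P^2$. The projection of $Z$ that forgets $p_1,p_2$ is then dominant. The tangent space of its fiber surjects onto $T_{p_1}\P^2/\langle e_1\rangle\oplus T_{p_2}\P^2/\langle e_2\rangle$. So the fiber contains an irreducible surface that meets a product of two lines in an isolated point. The closure $\Sigma\subset W$ of this surface satisfies $H_1H_2\Sigma>0$.

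By the Hodge index theorem, $(H_1^2\Sigma)(H_2^2\Sigma)\le(H_1H_2\Sigma)^2$. The class of $B\times B$ is symmetric, so we may assume that $H_1^2\Sigma\le H_1H_2\Sigma$. The class $H_1+H_2-\cE$ is nef, since it defines the map to the dual plane. Therefore
$$5H_1(5H_2-\cE)\Sigma\geq5H_1(4H_2-H_1)\Sigma>0.$$
Every configuration is a specialization of our generic $(p_3,\dots,p_r,x)$. So for every configuration there is a $2$-cycle of admissible pairs whose intersection with $B\times B$ has positive degree. This intersection class is represented on the set-theoretic intersection.

It remains to identify the class. The group $\CH^2(W)$ is spanned by $H_1^2$, $H_2^2$, $H_1H_2$ and $H_1\cE$. On $B\times B$ these restrict to $0$, $0$, $H\times H$ and $\Delta_*H$. Restricting the diagonal class $H_1^2+H_1H_2+H_2^2$ of $\P^2\times\P^2$ to $B\times B$, the excess intersection formula gives $H\times H=\Delta_*c_1(N_{B/\P^2})=5\Delta_*H$. So our class is a nonzero multiple of $H\times H$.
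\end{proof}

\subsection{Passing to the normal bundle} Let $B=\{f=0\}$ be a smooth quintic over an algebraically closed field $\Bbbk\supset\CC$. Fix distinct points $z_3,\dots,z_6\in B\setminus H$ such that $\zeta=\xi-\xi(z_6)$ is a local parameter at $z_6$. Fix also $q_7,\dots,q_r\in(B\setminus H)\times\Aff^1$ and $\kappa\in\Bbbk^*$.

\begin{lemma}\label{lem-cone}
The class $H\times H\in\CH_0(B\times B)$ is represented by a cycle with the following property. For each of its points $(z_1,z_2)$ with $z_1,z_2\notin\{z_3,\dots,z_6\}$, there is a nonzero
$$F\in R(dH,5H)\cap R\Bigl(dH-\sum_{i=1}^6m_iz_i,\ 5H-\sum_{i=1}^6z_i\Bigr)$$
such that $\mult_{q_i}F\geq m_i$ for $i\geq7$, and $\zeta^{-m_6}F(\kappa\zeta y)$ has multiplicity at least $t$ at $(z_6,1)$.
\end{lemma}

\begin{proof}
Consider the hypersurface $f=\tau y$ in the total space of $\OO_{\P^2}(5)$ over $\Bbbk[[\tau]]$. It is a smooth family of surfaces. Its generic fiber is $\P^2$, its special fiber is the total space of $\OO_B(5)$, and $y=0$ cuts out $B$ in each fiber.

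Put $p_i=z_i$ for $3\le i\le6$. For $i\geq7$ let $p_i$ be a section through $q_i$. Let $x$ be the direction $y=\kappa\zeta$ at $p_6$. Apply Lemma \ref{lem-moving} on the generic fiber, and specialize the cycle to $\tau=0$.

Each point $(z_1,z_2)$ of the limit cycle comes from an admissible pair, with a form $G$ of degree $d$. Write $G=\sum G_jf^j$, where $G_j$ lies in a fixed complement, defined over $\Bbbk$, to the multiples of $f$ in degree $d-5j$. On our family $G=\sum\tau^jG_jy^j$. Scale $G$ so that the coefficients of the $\tau^jG_j$ are integral and one of them is a unit. The restriction to the special fiber is then a nonzero $F\in R(dH,5H)$, and it inherits all the multiplicity conditions.

Multiplicity $m_i$ at the point $z_i$ of the zero section means that $F_j$, as a section of $\OO_B(d-5j)$, has order at least $m_i-j$ there. If $z_1=z_2$, then the second point is infinitely near the first along the zero section, and the order is at least $m_1+m_2-2j$. The condition at $x$ gives the last assertion.
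\end{proof}

\subsection{Splitting off an elliptic curve} We can now combine the results of Sections \ref{sec-quintic} and \ref{sec-ruled}.

\begin{proof}[Proof of Proposition \ref{prop-main}]
Let $n\in(w^2,1)$ be rational and close enough to $w^2$ for Proposition \ref{prop-body}. Choose very general $f_0\in\cA^\circ$ and $z_3,\dots,z_6\in D$. Choose $Y$ and $q_7,\dots,q_r$ as in Proposition \ref{prop-tail}. Over $\CC[[\pi]]$ consider the quintic
$$f=f_0-a_4\pi^4\xi-a_6\pi^6.$$
Blow up $(\xi,\eta,\pi)$ with weights $(2,3,1)$. This gives a regular model with special fiber $D\cup Y$, in which the two points called $v$ are glued to a node. The generic fiber is a smooth quintic $B$, which we consider over the algebraic closure $\Bbbk$ of $\CC((\pi))$.

Lift the $z_i$ and the $q_i$ to sections, keeping their names, and apply Lemma \ref{lem-cone} with $\kappa=\pi^{n-19}$. Specialize the resulting cycle and contract $Y$ to $v$. We get a representative of $H\times H$ on $D\times D$. By Proposition \ref{prop-cycle}, some point $(z_1,z_2)$ of the cycle specializes into $U\times U$. We use the same name for its limit. Let $F$ be the corresponding polynomial.

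Let $\nu_D$ and $\nu_Y$ be the valuations of $\Bbbk(B)$ given by the two components, normalized so that $\pi$ has value $1$. For $g\neq0$, let $g_D$ be the restriction of $\pi^{-\nu_D(g)}g$ to $D$, and define $g_Y$ likewise. Away from $v$, their divisors are the specialization of $\dv g$. If no pole of $g$ specializes to the node, then
\begin{equation}\label{eq-node}
-\ord_vg_Y\le\nu_Y(g)-\nu_D(g)\le\ord_vg_D.
\end{equation}
This is the basic inequality of limit linear series \cite{EH}. To see it, expand $g=\sum c_i\rho^i$ on the annulus of the node, where $\rho$ restricts to a local parameter on $D$. Then $\nu_D(g)=\min_i\ord_\pi c_i$ is attained at $i=\ord_vg_D$, and $\nu_Y(g)=\min_i(\ord_\pi c_i+i)$ is attained at $i=-\ord_vg_Y$.

The coefficients $F_j$ have poles only on $H$, so \eqref{eq-node} applies to them. Put
$$\phi_D=\min_j\bigl(\nu_D(F_j)-(19-n)j\bigr),\qquad\phi_Y=\min_j\nu_Y(F_j),\qquad\gamma'=\phi_Y-\phi_D.$$
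Let $\Phi$ be the restriction of $\pi^{-\phi_D}F(\kappa y)$ to $D$, and let $\Psi$ be the restriction of $\pi^{-\phi_Y}F$ to $Y$. Both are nonzero. By \eqref{eq-node}, their nonzero coefficients satisfy
\begin{equation}\label{eq-orders}
\ord_v\Phi_j\geq\gamma'-(19-n)j,\qquad-\ord_v\Psi_j\le\gamma'-(19-n)j.
\end{equation}
Moreover $-\ord_v\Psi_j\le\ord_v(F_j)_D\le5d-25j$.

Thus $\Psi$ satisfies the hypotheses of Proposition \ref{prop-tail} with $k=r-6$, $s=6+n$ and $S=5d-\gamma'$. That proposition gives
$$\gamma'\geq\gamma:=5d+\sum_{i=7}^rm_i-d\sqrt{r+n}.$$
The number $\gamma$ does not depend on $f_0$ or the $z_i$. Define $M$ and $N$ by \eqref{eq-MN}. Then $\Phi\in R(M,N)$ by \eqref{eq-orders}. Since $z_1,z_2\in U$, we have $M_{z_6}=-m_6$ and $N_{z_6}=-1$, so $\Phi$ has a $t$-fold point over $z_6$.

We have verified the hypothesis of Proposition \ref{prop-body} for very general $(f_0,z_3,\dots,z_6)$. Therefore
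$$d\sqrt{r+n}-\sum_{i=1}^rm_i=\deg M\geq\frac{tn}w,$$
as required.
\end{proof}

\begin{example}\label{ex}
Let $r=31$ and $L=39H-7E$. Then $L^2=2$ and $\sqrt{31}<39/7<\sqrt{32}$. By Corollary \ref{cor-global}, $L$ is ample and $\varepsilon(L,x)=\sqrt2$ at every point of $X$, so $\varepsilon(L)=\sqrt2$. In the same way, for $r=27$ the ample line bundle $37H-7E$ has global Seshadri constant $\sqrt{46}$.
\end{example}

\end{document}
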